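# Degrees of freedom of blind multi-way relay networks, to within one relay antenna

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fully connected half-duplex network of Lee and Heath. In it, $K$ users without transmitter channel knowledge exchange messages, helped by relays with $M_1,\dots,M_L$ antennas. Known schemes achieve about $\frac12\sqrt{\sum M_\ell^2}$ degrees of freedom (DoF). We show that the governing parameter is instead $N=\sum M_\ell$. For $N\le K-2$, the sum-DoF lies between $\frac{KN}{K+N-1}$ and $\frac{K(N+1)}{K+N}$. The cut-set value $K/2$ is attained if and only if $N\ge K-1$. As $K\to\infty$, the sum-DoF tends to $N+1$, and for $N\ge2$ we determine the order of the deficit. The upper bounds hold for arbitrary, possibly nonlinear, codes.

## 1. Model and results

### 1.1 Model

We use the model of [1]. There are $K\ge3$ single-antenna users and $L$ relays. Relay $\ell$ has $M_\ell$ antennas, and $N=\sum_\ell M_\ell\ge1$. User $i$ has an independent message $W_{ji}$ for each user $j\ne i$.

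* In each slot a node either transmits or listens, according to a schedule that is a fixed part of the code. Different relays may have different schedules. Every listener hears every transmitter.
* Each node has average power at most $P$. Noises are independent $\mathcal{CN}(0,1)$.
* Channel coefficients are i.i.d. across links and slots. They have a density on $\mathbb C$, and their moduli are bounded away from $0$ and $\infty$. For the upper bounds we also assume that the density is bounded.
* Users are *blind*: a user's codeword is a function of its own messages only.
* A relay's signal is a function of its own past observations and of all past and present channel coefficients.
* As in [1, Remark 2], a decoder knows the effective channel from the transmitted symbols to its received signals. The upper bounds hold even if decoders know every channel coefficient.

Let $C_\Sigma(P)$ be the sum capacity. The sum-DoF $d$ is the limit of $C_\Sigma(P)/\log P$ as $P\to\infty$. We prove lower bounds for the $\liminf$ and upper bounds for the $\limsup$.

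### 1.2 Previous results

Put $\Sigma=\sum_\ell M_\ell^2$, $m=\lfloor\sqrt\Sigma\rfloor$ and $K_1=\lfloor\sqrt{\Sigma-3/4}+3/2\rfloor$. The main theorem of Lee and Heath [1, Theorem 3] states that

$$
d\ge d_{\rm LH}:=\min\left\{\frac K2,\ \max\left(\frac{K_1}{2},\ \frac{m(m+2)}{2m+1},\ \frac{(m+1)^2}{2m+1}\right)\right\}.
$$

They also give the cut-set bound $d\le K/2$, with equality when $\Sigma\ge(K-1)(K-2)+1$. The case of a single relay with $K-1$ antennas appears in [2].

Tian and Yener [3] consider the blind X channel with $a$ transmitters and $b$ receivers. They obtain its optimal $ab/(a+b-1)$ DoF using identical relays with $\Sigma\ge(a-1)(b-1)$; see also [4]. The values in [1] and [3] never exceed $\frac12\sqrt\Sigma+1$.

Shomorony and Avestimehr [5] need only linearly many relays in two-hop networks, but their sources know the channel. Used in half-duplex mode, their scheme gives $\min(K,N)/2$.

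I know of no better lower bound for the present model, and of no upper bound below $K/2$.

### 1.3 New results

Write $f_K(x)=\dfrac{Kx}{K+x-1}$. This function is strictly increasing in $x>0$, and $f_K(K-1)=K/2$. Both theorems hold for every division of the $N$ antennas among relays.

**Theorem 1.**

(a) If $N\le K-2$, then
$$
\frac{KN}{K+N-1}=f_K(N)\ \le\ d\ \le\ f_K(N+1)=\frac{K(N+1)}{K+N}.
$$
The two bounds differ by $\frac{K(K-1)}{(K+N)(K+N-1)}<1$.

(b) We have $d=K/2$ if and only if $N\ge K-1$. For $N=K-2$,
$$
d\le \frac K2-\frac{K-2}{4(K-1)^2+2}.
$$

**Theorem 2.** Let $N\le K-2$ and $\delta=N+1-d$.

(a) For every integer $q\ge1$,
$$
d\ge\frac{(K-1)\big((N+1)q-1\big)}{(K-1)q+Nq^2-1}.
$$
Hence $0<\delta\le2\sqrt x+x$, where $x=N(N+1)/(K-1)$. In particular, for each fixed $N\ge1$, we have $d\to N+1$ as $K\to\infty$.

(b) If $N\ge2$, then, with absolute implied constants,
$$
\delta=\Theta\left(\frac N{\sqrt K}+\frac{N^2}K\right).
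$$
For fixed $N\ge 2$ and $K\to\infty$,
$$
N-1-o(1)\le\delta\sqrt K\le2\sqrt{N(N+1)}+o(1).
$$

### 1.4 Comparison

| Setting | Lee–Heath | This paper |
|---|---|---|
| Single-antenna relays for $d=K/2$ | $(K-1)(K-2)+1$ suffice | $K-1$ necessary and sufficient |
| $N$ single-antenna relays, $K\to\infty$ | about $\sqrt N/2$ | exactly $N+1$ |
| One $N$-antenna relay, $K\to\infty$ | about $N/2$ | exactly $N+1$ |
| $K=100$, ten single-antenna relays | $d\ge2.28$ | $9.17\le d\le10$ |
| $K=100$, one ten-antenna relay | $d\ge5.76$ | $9.17\le d\le10$ |

If $L\ge2$, then $\Sigma\le(N-1)^2+1$, so $m\le N-1$ and $K_1\le N$. Thus $d_{\rm LH}\le N^2/(2N-1)$, which is less than $f_K(N)$ for $K>N$. So for $L\ge2$ we strictly improve $d_{\rm LH}$ whenever it is not already $K/2$.

If $L=1$, then $d_{\rm LH}=\min\{K/2,(N+1)^2/(2N+1)\}$. We strictly improve it whenever $K\ge\max(N+3,12)$, using Theorem 1 for $N\ge2$ and Theorem 2 with $q=3$ for $N=1$. For a single relay with $K=N+2$, and in finitely many other small cases, only our upper bound is an improvement.

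**Sources of ideas.** Exploiting overheard equations follows [1, 3, 7]. Nearly invariant spaces of monomials come from Cadambe and Jafar [6]; Yao and Jafar [8] apply asymptotic alignment to generic linear side information. Having a relay re-evaluate a polynomial at other channel values comes from [5]. Here the relays create these polynomials themselves by interpolation, so the users can stay blind. The upper bounds use the aligned-images method of Davoodi and Jafar [9] and the conditionally independent copies of Zhang and Yeung [10].

## 2. Lower bounds

### 2.1 Preliminaries

In a *linear scheme*, users send fixed linear combinations of their own symbols. Relay antennas send linear combinations of their earlier observations, with coefficients depending on past and present channels.

Suppose that a linear scheme uses $T$ slots and $r$ symbols. Suppose also that, without noise, each symbol is almost surely a linear function of its destination's observations and own symbols. Then $d\ge r/T$.

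To see this, fix $\Gamma$ and silence a relay antenna whenever one of its coefficients exceeds $\Gamma$ in modulus. Gaussian symbols of power $c(\Gamma)P$ then meet all power constraints for large $P$. For a given symbol, let $E$ be the event that its destination has a zero-forcing combination of norm at most $\Gamma$. This event is determined by the effective channel, and $\Pr(E)\to1$ as $\Gamma\to\infty$. On $E$, the destination obtains the symbol plus independent noise of bounded variance. Coding over repetitions of the scheme gives rate $\Pr(E)\log P-O(1)$ per symbol. We may therefore ignore noise in this section.

Call a random vector *generic* if each nonzero polynomial is almost surely nonzero on it. Vectors with a density are generic. So are tuples of independent generic vectors, and images of generic vectors under rational maps with dense image.

**Interpolation.** On an $r$-dimensional space of polynomials, evaluation at $r$ independent generic points is almost surely an isomorphism onto $\mathbb C^r$. Indeed, each new point almost surely lowers by one the dimension of the subspace vanishing at all points so far.

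### 2.2 A delivery lemma

Let $\mathcal K$ be a set of users, let $q\ge1$, and put $D=Nq$. Partition $[D]=\{1,\dots,D\}$ into sets $I_1,\dots,I_q$ of size $N$. Each relay antenna *owns* one index in each $I_\tau$.

**Lemma 3.** There are arbitrarily large $n$ with the following property. For $k\in\mathcal K$ and $b\in[n]$, let $y^{k,b}\in\mathbb C^D$ be data vectors. Let $A^{k,b}\in\mathbb C^{\mathcal K\times D}$ be independent generic matrices determined by past channels. Suppose that

* the owner of $c$ knows every $y^{k,b}_c$;
* each user $j\in\mathcal K$ knows every $(A^{k,b}y^{k,b})_j$.

Then $(qD-1)n+o(n)$ slots of linear relay transmission almost surely let each $k\in\mathcal K$ recover $y^{k,1},\dots,y^{k,n}$.

*Proof.* Take $p=|\mathcal K|D$ variables $\xi=(\xi_{jc})_{j\in\mathcal K,\,c\in[D]}$, and a large multiple $e$ of $D$. For a monomial $\xi^\alpha$ define
$$
\operatorname{wt}_k(\alpha)=\sum_{c=1}^Dc\,\alpha_{kc}\pmod D.
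$$
Let $\mathcal P_k$ be spanned by the monomials with all exponents at most $e-1$ and $\operatorname{wt}_k=0$. Let $\mathcal P^+$ be spanned by all monomials with exponents at most $e$. The exponent $\alpha_{k1}$ runs equally often through all residues modulo $D$. Hence
$$
n:=\dim\mathcal P_k=e^p/D,\qquad n^+:=\dim\mathcal P^+=(e+1)^p=Dn+o(n).
$$

For each $k$, the owner of $c$ computes the unique $f^k_c\in\mathcal P_k$ with
$$
f_c^k(A^{k,b})=y_c^{k,b}\qquad(b\in[n]).
$$
This is a linear operation on its own data. Define
$$
x_c=\sum_kf_c^k,\qquad F_j^k=\sum_{c=1}^D\xi_{jc}f_c^k,\qquad G_j^\tau=\sum_{c\in I_\tau}\xi_{jc}x_c\in\mathcal P^+.
$$
Then
$$
\sum_{\tau=1}^qG_j^\tau=\sum_{k\in\mathcal K}F_j^k,\qquad F_j^k(A^{k,b})=(A^{k,b}y^{k,b})_j.\tag{1}
$$

*Step 1: user $j$ learns $F_j^k$ for every $k\ne j$.* Call a monomial a boundary monomial if some exponent equals $e-1$. The antennas broadcast the boundary coefficients of all the $f_c^k$, one per slot. This takes at most $p^2e^{p-1}=o(n)$ slots.

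For $j\ne k$, multiplication by $\xi_{jc}$ preserves $\operatorname{wt}_k$. It therefore maps the non-boundary monomials of $\mathcal P_k$ into $\mathcal P_k$. So $F_j^k$ is a known polynomial plus an element of $\mathcal P_k$. By (1), user $j$ knows its values at the $n$ points $A^{k,b}$, and these determine it.

*Step 2: transmission.* There are $q$ rounds. Each round $\tau<q$ has $n^+$ slots, and round $q$ has $n^+-n$ slots.

In slot $t$ of round $\tau$, form a point $\xi(t)$ as follows. For $c\in I_\tau$, let $\xi_{jc}(t)$ be the present channel from the owner of $c$ to user $j$. Draw the other coordinates in advance, independently, from a density. By Fubini's theorem they can be fixed as part of the code.

The owner of $c\in I_\tau$ sends $x_c(\xi(t))$. This uses no future channel values. User $j$ receives $G_j^\tau(\xi(t))$.

*Step 3: decoding.* User $j$ interpolates $G_j^\tau$ for each $\tau<q$. By (1) and Step 1, it can then compute $G_j^q$ at the $n$ points $A^{j,b}$. Round $q$ supplies $n^+-n$ further independent generic points, so it learns $G_j^q$ as well.

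By (1), user $j$ now knows $F_j^j=\sum_c\xi_{jc}f_c^j$. Every monomial of the $c$-th summand has $\operatorname{wt}_j=c$, so the summands can be separated. This gives every $f_c^j$, and hence every $y_c^{j,b}$.

The total number of slots is $qn^+-n+o(n)=(qD-1)n+o(n)$. ∎

### 2.3 The lower bounds in Theorem 1

Let $N\le K-1$. For each $k\in[K]$ and $b\in[n]$, use one slot in which a fixed set $S$ of $N$ users other than $k$ send fresh symbols $s\in\mathbb C^S$ intended for $k$.

The relay antennas receive $y=Bs$, where $B$ is an $N\times N$ channel matrix. A user $j\notin S$ hears $h_js$, and a user $j\in S$ knows $s_j$. So each user $j$ knows $(Ay)_j$, where $A=HB^{-1}$. Here $H$ has the identity in the rows indexed by $S$, and the $h_j$ in the other rows.

Every matrix $A$ whose submatrix $A_S$ is invertible has this form: take $B=A_S^{-1}$ and $H=AB$. Hence $A$ is generic. Different slots give independent matrices.

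Apply Lemma 3 with $\mathcal K=[K]$ and $q=1$. Each user recovers its vectors $y$, and hence $s=B^{-1}y$. We have delivered $KNn$ symbols in $Kn+(N-1)n+o(n)$ slots. Thus $d\ge f_K(N)$.

If $N\ge K-1$, using only $K-1$ antennas gives $d\ge K/2$. ∎

*Remark.* The same proof works when the senders are not among the receivers. So $a$ single-antenna relays achieve the optimal $ab/(a+b-1)$ DoF of the blind $a\times b$ X channel for every $b$. The scheme of [3] uses $(a-1)(b-1)$ such relays.

### 2.4 The lower bound in Theorem 2(a)

Let $\mathcal K=[K-1]$; user $K$ only sends. For each $k\in\mathcal K$ and $b\in[n]$, use a block of $q$ slots carrying symbols for $k$. Fix a set $S\subset\mathcal K\setminus\{k\}$ of size $N$.

In slot $\tau$ of the block, the users in $S$ send fresh symbols $s(\tau)$. User $K$ sends $z(\tau)$, where $z(1),\dots,z(q-1)$ are fresh and
$$
z(1)+\dots+z(q)=0.
$$
A block thus carries $(N+1)q-1$ symbols.

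Consider one slot. The relays receive $y=Bs+vz$. Each $j\in\mathcal K$ knows $u_j=h_js+h_{jK}z$, where for $j\in S$ we take $h_j$ to be the $j$-th unit row and $h_{jK}=0$. Put
$$
\gamma_j=h_{jK}-h_jB^{-1}v,\qquad a_j=h_jB^{-1}/\gamma_j.
$$
Then
$$
u_j/\gamma_j=a_jy+z.\tag{2}
$$

The matrix with rows $a_j$ is generic. Indeed, any $A$ with $A_S$ invertible is obtained, with all $\gamma_j=1$, by taking
$$
B=A_S^{-1},\qquad v=-B\mathbf 1,\qquad h_j=a_jB,\quad h_{jK}=1+a_jv\quad(j\notin S).
$$

Summing (2) over the block cancels $z$. So each $j\in\mathcal K$ knows $\sum_\tau a_j(\tau)y(\tau)$, and Lemma 3 applies to the vectors $(y(1),\dots,y(q))\in\mathbb C^{Nq}$. Once user $k$ knows them, it obtains each $z(\tau)$ from (2), and then each $s(\tau)$.

We have delivered $(K-1)((N+1)q-1)n$ symbols in $((K-1)q+Nq^2-1)n+o(n)$ slots. This proves the displayed bound in Theorem 2(a). That bound implies
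$$
d\ge\frac{N+1-1/q}{1+Nq/(K-1)}\ge N+1-\frac1q-xq.
$$
Taking $q=\lceil x^{-1/2}\rceil$ gives $\delta\le2\sqrt x+x$. The inequality $\delta>0$ follows from the upper bound in Theorem 1(a), which we prove next. ∎

## 3. The upper bound

### 3.1 An aligned-images lemma

The following is a version of the comparison of Davoodi and Jafar [9]. We include a proof. From now on, $n$ is the block length.

**Lemma 4.** Let $X=(X(t))$ be a sequence of at most $n$ vectors of dimension at most $K$. Suppose that $X$ takes finitely many values and that $\sum_t\mathbb E\|X(t)\|^2\le nKP$, with $P\ge1$. Let $S$ be any side information.

Let $a(t)$ be deterministic rows with entries bounded by $\Lambda$. Let $g(t)$ be random rows, independent of $(X,S)$, whose entries are all independent and have densities at most $\Lambda$. Let $A(t)$ and $B(t)$ be $a(t)X(t)$ and $g(t)X(t)$, each with fresh $\mathcal{CN}(0,1)$ noise added. Then, for every $\eta>0$,
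$$
I(X;A\mid S)\le I(X;B\mid S,g)+n(\eta\log P+C),
$$
where $C$ depends only on $\eta$, $K$ and $\Lambda$.

*Proof.* Let $\bar A$ and $\bar B$ be the noiseless sequences rounded to the nearest Gaussian integers. Both $A-\bar A$ and $\bar B-\operatorname{round}(B)$ have bounded second moments in each coordinate. Therefore
$$
I(X;A\mid S)\le H(\bar A\mid S)+O(n),\qquad H(\bar B\mid S,g)\le I(X;B\mid S,g)+O(n).
$$

Condition on a value of $S$. For each possible value $u$ of $\bar A$, draw $x_u$ from the law of $X$ given $\bar A=u$. Take $\Omega=(x_u)_u$ independent of $(\bar A,g)$. We may realize $X$ as $x_{\bar A}$. Then
$$
H(\bar B\mid g)\ge H(\bar B\mid g,\Omega)=H(\bar A)-H(\bar A\mid\bar B,g,\Omega).
$$
It remains to bound the last term.

Fix $\Omega$, and write $u\sim v$ if $x_u$ and $x_v$ produce the same $\bar B$. Suppose $|u_t-v_t|\ge3$. Then $\Delta=x_u(t)-x_v(t)$ satisfies $|a(t)\Delta|\ge|u_t-v_t|/2$, so some coordinate has $|\Delta_i|\ge|u_t-v_t|/(2K\Lambda)$. The event $u\sim v$ requires $|g(t)\Delta|\le\sqrt2$. Given the other entries, this confines $g_i(t)$ to a disc of radius $\sqrt2/|\Delta_i|$. By independence across slots,
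$$
\Pr\nolimits_g(u\sim v)\le\prod_t\frac{C_0}{1+|u_t-v_t|^2}.
$$

Put $w(v)=\prod_t(1+|v_t|^2)^{-\eta}$. Uniformly in the Gaussian integer $u_t$,
$$
\sum_{z\in\mathbb Z[i]}\frac1{(1+|z|^2)^\eta(1+|u_t-z|^2)}\le2\sum_{z\in\mathbb Z[i]}(1+|z|^2)^{-1-\eta}<\infty.
$$
Hence $\mathbb E_g\sum_{v\sim u}w(v)\le C_1^n$. Gibbs' and Jensen's inequalities now give
$$
H(\bar A\mid\bar B,g,\Omega)\le\mathbb E\log\frac{\sum_{v\sim\bar A}w(v)}{w(\bar A)}\le n\log C_1+\eta\sum_t\mathbb E\log(1+|\bar A(t)|^2).
$$
Average over $S$, and apply Jensen's inequality and the power constraint. ∎

### 3.2 Conventions

Take a sequence of codes with $P\to\infty$, error probability tending to $0$, and normalized sum rate tending to $d$. By concatenating the $K!$ relabelings of each code, we may assume that all messages have the same size.

All entropies and mutual informations below are conditioned on all channel coefficients. We write $\mathsf H$ and $\mathsf I$ for their limits after division by $n\log P$. We pass to a subsequence along which the finitely many limits we use exist. Terms of size $O(n)$ disappear in these limits.

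Let $W$ denote all messages. Let $W_j^{\rm in}$ be the messages to $j$, let $W_j^{\rm out}$ be those from $j$, and put $E_j=(W_j^{\rm in},W_j^{\rm out})$. Thus $\mathsf H(W_j^{\rm in})=\mathsf H(W_j^{\rm out})=d/K$.

Let $\mathcal T_j$ and $\mathcal L_j$ be the sets of slots in which user $j$ transmits and listens, and put $t_j=\lim|\mathcal T_j|/n$. Let $s_t$ be the number of users transmitting in slot $t$. Let $p_s$ be the limiting fraction of slots with $s_t=s$, and put
$$
\bar s=\sum_ssp_s=\sum_jt_j.
$$

Let $X_i(t)$ be the input of user $i$, and $X_{\rm R}(t)\in\mathbb C^N$ the input of the relays. Listening antennas have input $0$. Define
$$
U_j(t)=\sum_{i=1}^Kh_{ji}(t)X_i(t)+Z_j(t),\qquad Y_\nu(t)=\sum_{i=1}^Kb_{\nu i}(t)X_i(t)+Z'_\nu(t).
$$
We define $U_j(t)$ for *all* $t$, using fictitious independent coefficients (including $h_{jj}$) and noises of the same laws where needed. We define $Y_\nu(t)$ only when relay antenna $\nu$ listens. It is that antenna's observation with the other relays' signals removed.

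By induction on $t$, the input $X_{\rm R}(t)$ is a function of $Y^{t-1}$ and the channels. User $j$ actually receives
$$
R_j(t)=U_j(t)+g_j(t)X_{\rm R}(t),\qquad t\in\mathcal L_j.
$$

We repeatedly use the following *dimension bound*, a consequence of the Gaussian maximum-entropy inequality. A bounded linear map of rank at most $r$ of the inputs in slot $t$, observed in fresh noise, carries at most $r\log P+O(1+P_t/P)$ bits. Here $P_t$ is the total expected input power in that slot, so the error terms sum to $O(n)$.

The interference at user $j$ is measured by
$$
\lambda_j=\lim\frac{h(R_j\mid E_j)-|\mathcal L_j|\log\pi e}{n\log P}\ge0,\qquad\lambda=\sum_j\lambda_j.
$$
By Fano's inequality, $d/K=\mathsf I(W_j^{\rm in};R_j\mid W_j^{\rm out})\le1-t_j-\lambda_j$. Summing over $j$ gives
$$
d+\lambda\le K-\bar s.\tag{3}
$$

### 3.3 A virtual receiver decodes everything

Put $V_j=(U_j,Y)$. Let $O_j$ consist of

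* $V_j(t)$, for $t\in\mathcal L_j$;
* the signals $Y_\nu(t)-b_{\nu j}(t)X_j(t)$, for $t\in\mathcal T_j$.

Then $O_j$ does not involve $W_j^{\rm out}$, and $(O_j,W_j^{\rm out})$ determines $R_j$.

**Lemma 5.** For every $j$, we have $\mathsf H(W\mid V_j)=0$ and
$$
d-d/K\le t_j+\mathsf I(W;O_j\mid E_j).\tag{4}
$$

*Proof.* Put $\beta_\nu=b_{\nu j}/h_{jj}$, which is bounded. Let $\tilde O_j$ consist of $V_j(t)$ for $t\in\mathcal L_j$ and, for $t\in\mathcal T_j$, of the signals
$$
Y_\nu-\beta_\nu U_j=\sum_{i\ne j}(b_{\nu i}-\beta_\nu h_{ji})X_i+Z'_\nu-\beta_\nu Z_j.
$$
This is a function of $V_j$. We claim that, for every collection $W'$ of messages,
$$
\mathsf I(W;\tilde O_j\mid W')=\mathsf I(W;O_j\mid W').\tag{5}
$$

First delete the noise terms $\beta_\nu Z_j$. By data processing, this cannot decrease the mutual information. It increases it by at most $O(n)$, because the entropy given $W'$ does not increase and the entropy given $W$ falls by $O(n)$.

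Now fix all $h_{ji}(t)$ and $b_{\nu j}(t)$. For each antenna $\nu$ there are two versions of its stream on $\mathcal T_j$, with coefficients $b_{\nu i}$ and $b_{\nu i}-\beta_\nu h_{ji}$ respectively ($i\ne j$). In either version the coefficients are independent and bounded, with bounded densities. They are also independent of $W$ and of all other observations.

Apply Lemma 4, with $S$ consisting of $W'$ and the other observations together with their coefficients. Let $a$ be a realization of one version, let $g$ be the other version, and average over $a$. Do this in both directions and let $\eta\to0$. By the chain rule, switching versions does not change the normalized mutual information. Switching one antenna at a time proves (5).

Subtract (5) for $W'=W_j^{\rm in}$ from (5) for $W'=\emptyset$. This gives
$$
\mathsf I(W_j^{\rm in};V_j)\ge\mathsf I(W_j^{\rm in};\tilde O_j)=\mathsf I(W_j^{\rm in};O_j)=\mathsf I(W_j^{\rm in};O_j,W_j^{\rm out})=d/K.
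$$
The users are blind, so the joint law of $W$, $V_j$ and the coefficients defining $V_j$ does not depend on $j$. Hence $\mathsf H(W_k^{\rm in}\mid V_j)=0$ for every $k$, and so $\mathsf H(W\mid V_j)=0$.

Finally, $V_j$ is equivalent to $\tilde O_j$ together with $(U_j(t))_{t\in\mathcal T_j}$. Given $(W,\tilde O_j)$, the noises in these extra observations are independent Gaussians of variance $(1+\sum_\nu|\beta_\nu|^2)^{-1}$, which is bounded below. So the extra observations contribute at most $t_j$, and by (5),
$$
d-d/K=\mathsf I(W;V_j\mid W_j^{\rm in})\le t_j+\mathsf I(W;O_j\mid W_j^{\rm in}).
$$
Since $O_j$ does not involve $W_j^{\rm out}$, this is (4). ∎

The dimension bound now gives $d=\mathsf I(W;V_j)\le\bar s$. Together with (3), this yields
$$
0\le\lambda\le K-2d,\tag{6}
$$
which recovers the cut-set bound $d\le K/2$.

### 3.4 The upper bound in Theorem 1(a)

The idea is that relays cannot cancel interference that they have not yet observed. Expand
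$$
I(W;O_j\mid E_j)=\sum_tI(W;O_j(t)\mid E_j,O_j^{t-1}).
$$
For $t\in\mathcal T_j$, the dimension bound applies with rank $\min(s_t-1,N)$.

For $t\in\mathcal L_j$, the vector $O_j(t)$ has at most $N+1$ components, with independent noises. Their channel rows are i.i.d. and independent of $(W,O_j^{t-1})$. By subadditivity and symmetry, the $t$-th term is at most
$$
(N+1)\,I(W;U_j(t)\mid E_j,O_j^{t-1}).
$$
Now $(E_j,O_j^{t-1})$ determines both $X_{\rm R}(t)$ and $R_j^{t-1}$. Therefore
$$
I(W;U_j(t)\mid E_j,O_j^{t-1})\le h(R_j(t)\mid E_j,R_j^{t-1})-\log\pi e.
$$
So the listening slots contribute at most $(N+1)\lambda_j$ in the limit.

Insert these bounds in (4) and sum over $j$. A slot with $s$ transmitting users lies in $s$ of the sets $\mathcal T_j$. Hence
$$
(K-1)d\le\sum_sp_s\,s\min(s,N+1)+(N+1)\lambda.
$$
Using (3), and writing $x_+=\max(x,0)$, we obtain
$$
(K+N)d+\sum_sp_s\,s\,(N+1-s)_+\le K(N+1).\tag{7}
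$$
In particular, $d\le f_K(N+1)$. ∎

## 4. The exact threshold: proof of Theorem 1(b)

For $N\ge K-1$, Section 2.3 and (6) give $d=K/2$. For $N\le K-3$, we have $d\le f_K(N+1)<K/2$.

Let $N=K-2$, and put $\omega=K-2d$. For $s\ge1$ we have $K-s\le1+s(K-1-s)_+$. So (7) gives
$$
\sum_{s\ge1}p_s(K-s)\le1+(K-1)\omega.\tag{8}
$$

It remains to control the slots in which no user transmits. Let $R_j^0$ be the restriction of $R_j$ to these slots. Fix $i\ne j$. Let $J=[K]\setminus\{i,j\}$, so that $|J|=N$, and let $W'$ be all messages except $W_{ji}$. Since $W'$ contains $E_k$ for every $k\in J$,
$$
\mathsf I(W_{ji};R_J\mid W')\le\sum_{k\in J}\lambda_k.
$$

In a slot with $s_t=0$, let $G_J$ be the $N\times N$ channel matrix from the relay antennas to the users in $J$. Then
$$
R_j-g_jG_J^{-1}R_J=Z_j-g_jG_J^{-1}Z_J.
$$
It follows that
$$
I(W_{ji};R_j^0\mid R_J,W')\le n\,\mathbb E\log(1+\|g_jG_J^{-1}\|^2)=O(n).
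$$
The expectation is finite because the entries are bounded, their density is bounded, and $\log|\det|$ is locally integrable.

By the chain rule and the independence of the messages,
$$
\mathsf I(W_j^{\rm in};R_j^0\mid W_j^{\rm out})\le\sum_{i\ne j}\mathsf I(W_{ji};R_j^0\mid W\setminus W_{ji})\le\sum_{i\ne j}\sum_{k\ne i,j}\lambda_k.
$$
The dimension bound, with rank one, applies to each of the remaining listening slots of user $j$. Apply Fano's inequality, sum over $j$, and use (6) and (8):
$$
d\le(K-1)(K-2)\lambda+\sum_{s\ge1}p_s(K-s)\le1+(K-1)^2(K-2d).
$$
Solving for $d$ gives the stated bound, which is less than $K/2$. ∎

## 5. The deficit: proof of Theorem 2(b)

To approach $N+1$, the relays must transmit rarely, and their observations must be nearly independent of each user's observation. We show that these two requirements conflict.

**Proposition 6.** We have $(d-2)_+^2\le\min\{K\delta^2+10d\delta,\ 9K\delta\}$.

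*Proof.* Let $\rho$ be the limiting average number of relay antennas that transmit per slot. Let $\varepsilon=\mathsf I(U_j;Y)$, which does not depend on $j$. Since $U_j$ and $Y$ are independent given $W$,
$$
\varepsilon=\mathsf I(W;U_j)+\mathsf I(W;Y)-\mathsf I(W;V_j).
$$
The first two terms are at most $1$ and $N-\rho$. The third equals $d$ by Lemma 5. Also $\varepsilon\le\mathsf I(W;U_j)$. Thus
$$
\varepsilon\le1,\qquad\varepsilon+\rho\le\delta.\tag{9}
$$

*Quantizing the relays.* Let $Q$ be the sequence $X_{\rm R}$ rounded to Gaussian integers. It is a function of $Y$ and the channels, and $\mathsf H(Q)\le\rho$.

Let $U'_j$ be $U_j$ with its noise replaced by an independent copy. Then $R_j-U'_j-g_jQ$ has bounded second moments on $\mathcal L_j$, so
$$
I(W;R_j\mid U'_j,Q,W_j^{\rm out})=O(n).
$$
By Fano's inequality, $\mathsf H(W_j^{\rm in}\mid U'_j,Q,W_j^{\rm out})=0$. Given the channels, $(W,Q,U'_j)$ has the same law as $(W,Q,U_j)$. Hence
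$$
\mathsf H(E_j\mid U_j,Q)\le d/K.\tag{10}
$$

*Copies.* Given $Y$ and the channels, draw independent pairs $(W^{(j)},U^{(j)})$ for $j\in[K]$, the $j$-th with the conditional law of $(W,U_j)$. Let $E_i^{(j)}$ be the part of $W^{(j)}$ corresponding to $E_i$. Put $C_j=(E_j^{(j)},U^{(j)})$.

Let $J$ be a set of $r<K$ users. By conditional independence,
$$
\mathsf I(C_J;Y)\le\sum_{j\in J}\mathsf I(C_j;Y)\le r(\varepsilon+2d/K).\tag{11}
$$
Inequality (10) also holds for the $j$-th copy, and $\mathsf H(E_j)=2d/K$. So for $j\notin J$,
$$
\mathsf I(Q;C_j\mid C_J)\ge\mathsf I(Q;E_j^{(j)}\mid U^{(j)},C_J)\ge\frac dK-\mathsf I(E_j^{(j)};U^{(j)},C_J).\tag{12}
$$

*Averaging.* Fix $k\notin J$. The signal $Y$ does not depend on the user-to-user coefficients. Moreover, the conditional law defining the $j$-th copy is the same function of $(Y,b,h_j)$ for every $j$, where $b=(b_{\nu i}(t))$ and $h_j=(h_{ji}(t))$. Exchanging $h_j$ and $h_k$ therefore shows that the last term in (12) equals $\mathsf I(E_j^{(k)};U^{(k)},C_J)$.

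The messages are independent, and each belongs to exactly two of the sets $E_j$. Shearer's inequality [11] thus gives $\sum_jI(E_j;S)\le2I(W;S)$ for any $S$. Consequently
$$
\sum_{j\notin J}\mathsf I(E_j^{(j)};U^{(j)},C_J)\le2\,\mathsf I(W^{(k)};U^{(k)},C_J)\le2\big(1+\mathsf I(Y;C_J)\big).
$$
The last step uses $\mathsf I(W;U_k)\le1$ and the Markov chain $(W^{(k)},U^{(k)})-Y-C_J$.

Put $\theta=2\varepsilon+5d/K$. Averaging (12) over $j\notin J$ and using (11), we find $j\notin J$ with
$$
\mathsf I(Q;C_j\mid C_J)\ge\frac dK-\frac{2+2r(\varepsilon+2d/K)}{K-r}=\frac{d-2-r\theta}{K-r}.
$$

Start from $J=\emptyset$ and add such a user at each step. Since $K\theta>d-2$, the chain rule gives
$$
\rho\ge\mathsf H(Q)\ge\frac1K\sum_{r=0}^{K-1}(d-2-r\theta)_+\ge\frac1K\int_0^K(d-2-u\theta)_+\,du=\frac{(d-2)_+^2}{2K\theta}.
$$
Thus $(d-2)_+^2\le4K\rho\varepsilon+10d\rho$. By (9), $4\rho\varepsilon\le\delta^2$ and $\rho\le\delta$, which gives the first bound. Using $\varepsilon\le1$ and $d\le K/2$ instead gives the second. ∎

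*Proof of Theorem 2(b).* Let $2\le N\le K-2$. The upper bounds on $\delta$ follow from Theorem 2(a), since $x\le2N^2/K$.

For the lower bound, note that $N/\sqrt K+N^2/K\le2N$. We may therefore assume $\delta<N/480$. Then $d-2\ge N/4$ and $10d\delta\le15N\delta\le N^2/32$. Proposition 6 now gives
$$
\delta\ge\frac N{\sqrt{32K}}\qquad\text{and}\qquad\delta\ge\frac{N^2}{144K}.
$$
This proves the uniform estimate.

For fixed $N$ and $K\to\infty$, we have $\delta\to0$. Proposition 6 then gives $K\delta^2\ge(N-1)^2-o(1)$. ∎

## 6. What remains open

For $N\le K-2$, we have determined $d$ to within less than one DoF, but not exactly. The constant in the $K^{-1/2}$ term is also open. For $N=1$, our bounds give only $2/(K+1)\le2-d=O(K^{-1/2})$. Finally, our schemes need long symbol extensions, as in [5, 6], whereas those of [1, 3] need only a few slots.
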